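\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=cyan,citecolor=cyan]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\R}{\mathcal{R}}

\begin{document}
\baselineskip=17pt
\title[Unwindability of product bases]{Unwindability of orthonormal product bases of $\C^m\otimes\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m,n\geq2$ be integers, and let $\B=\{a_i\otimes b_i\}_{i=1}^{mn}$ be an orthonormal product basis of $\C^m\otimes\C^n$. In 2000, DiVincenzo and Terhal asked whether $\B$ can always be unwound, that is, turned into a Cartesian basis by successive local rotations of product subspaces spanned by basis vectors. We prove that this is always possible if $\min\{m,n\}\leq3$, and that it fails for some $\B$ whenever $\min\{m,n\}\geq8$. We also settle two conjectures of McNulty, Pammer and Weigert. The local factors of $\B$ cannot in general be grouped into orthonormal bases. On the other hand, $\C^{d_1}\otimes\cdots\otimes\C^{d_N}$ never has more than $1+\min_j d_j$ mutually unbiased product bases.
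\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\B$ be an orthonormal basis of $\C^m\otimes\C^n$. If $\B=\{a_i\otimes b_i\}_{i=1}^{mn}$ for unit vectors $a_i\in\C^m$ and $b_i\in\C^n$, then $\B$ is called a \emph{product basis}, and the $a_i$ and the $b_i$ are called its \emph{first} and \emph{second factors}. Two bases that differ only in the order and the phases of their vectors are regarded as the same. The simplest product bases are the \emph{Cartesian bases} $\{u_r\otimes v_s\}$, where $\{u_r\}$ and $\{v_s\}$ are orthonormal bases of $\C^m$ and $\C^n$.

Interest in the other product bases goes back to Bennett et al.\ \cite{BDF99}, who found one in $\C^3\otimes\C^3$ whose members cannot be distinguished by local operations and classical communication. Product bases have since appeared in Gleason-type theorems \cite{W02} and in the theory of mutually unbiased bases \cite{WPZ11,MPW16,MW24}. They have been described in $\C^2\otimes\C^n$ \cite{TLG16} and studied in detail in $\C^3\otimes\C^3$ \cite{FS09}. For systems of qubits, see \cite{ZC26} and the references therein.

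DiVincenzo and Terhal \cite{DT00} proposed a way to generate product bases. A \emph{block} of $\B$ is a nonzero subspace of the form $X\otimes Y$ which is spanned by a subset of $\B$. Given a block and unitary operators $U$ on $X$ and $V$ on $Y$, apply $U\otimes V$ to the vectors of $\B$ lying in $X\otimes Y$, and keep the other vectors. This operation is a \emph{winding move}. It yields a new product basis, and its inverse is again a winding move. We say that $\B$ is \emph{unwindable} if finitely many winding moves turn it into a Cartesian basis. The question raised in \cite[Section 3]{DT00} is whether every bipartite product basis is unwindable. The following cases are announced there.

\begin{thm}\label{thm:DT}\cite{DT00}
All product bases of $\C^2\otimes\C^n$ and of $\C^3\otimes\C^3$ are unwindable.
\end{thm}

The same paper reports an example of Shor with ten parties, each holding a qubit, which is not unwindable in the multipartite sense. It comes from the counterexample of Lagarias and Shor \cite{LS92} to Keller's conjecture, and the authors suggest that tiling theory may also bear on the case of two parties. As far as we know, that case has remained open. Our main result answers the question in the negative.

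\begin{thm}\label{thm:main}
Let $m,n\geq2$ be integers.
\begin{enumerate}[(i)]
\item If $\min\{m,n\}\leq3$, then every product basis of $\C^m\otimes\C^n$ is unwindable.
\item If $\min\{m,n\}\geq8$, then $\C^m\otimes\C^n$ has a product basis which is not unwindable.
\end{enumerate}
\end{thm}

Part (i) extends Theorem \ref{thm:DT}, and comes from a complete description of the product bases of $\C^3\otimes\C^n$. Part (ii) rests on a tiling of the group $\Z_4^3$ and on a property of product bases that is invariant under winding moves.

We also consider two conjectures of McNulty, Pammer and Weigert \cite{MPW16}. Two orthonormal bases of a $D$-dimensional space are \emph{mutually unbiased} if $|\langle v,w\rangle|^2=1/D$ for every $v$ in the first basis and every $w$ in the second. Product bases of $\C^{d_1}\otimes\cdots\otimes\C^{d_N}$ are defined as for $N=2$.

Conjecture 1 of \cite{MPW16} states that this space has at most $d_j+1$ mutually unbiased product bases, where $\C^{d_j}$ is the factor with the fewest mutually unbiased bases. Conjecture 2 of \cite{MPW16}, in the form given in the survey \cite[Conjecture 6.1]{MW24}, states that for every product basis of $\C^m\otimes\C^n$ the first factors can be grouped into $n$ orthonormal bases of $\C^m$, and the second factors into $m$ orthonormal bases of $\C^n$. Here the factors are counted with multiplicity. The known cases are as follows.

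\begin{thm}\label{thm:known}\cite{MPW16,TLG16}
The bound $1+\min_jd_j$ for mutually unbiased product bases holds if $\min_jd_j\in\{2,3\}$. The grouping conjecture holds if $m=2$.
\end{thm}

The next theorem shows that the grouping conjecture fails as soon as $m=3$, and that in general it fails by a power of the dimension.

\begin{thm}\label{thm:group}
\begin{enumerate}[(i)]
\item For all $m\geq3$ and $n\geq16$, there is a product basis of $\C^m\otimes\C^n$ whose second factors cannot be grouped into orthonormal bases of $\C^n$.
\item For every $d=36^k$ with $k\geq1$, there is a product basis of $\C^d\otimes\C^d$ in which at most $32^k<d^{0.97}$ first factors, and at most $32^k$ second factors, are pairwise orthogonal.
\end{enumerate}
\end{thm}

The approach to Conjecture 1 proposed in \cite{MPW16} is to find an orthonormal basis among the local factors. Theorem \ref{thm:group} (ii) shows that there may be none. Nevertheless, the conjecture is true.

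\begin{thm}\label{thm:mub}
Let $d_1,\dots,d_N\geq2$, and let $\B_1,\dots,\B_r$ be pairwise mutually unbiased product bases of $\C^{d_1}\otimes\cdots\otimes\C^{d_N}$. Then $r\leq d_j+1$ for every $j$. If $r=d_j+1$, then the $j$-th factors of each $\B_k$ form, up to phases and repetitions, a single orthonormal basis of $\C^{d_j}$, and these $d_j+1$ bases are mutually unbiased.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} does not decide the dimensions with $4\leq\min\{m,n\}\leq7$. The bound in Theorem \ref{thm:mub} is attained when all $d_j$ are prime powers (Example \ref{ex:mub}). For other dimensions, we do not know whether the maximal number of mutually unbiased product bases is always reached by Cartesian bases.
\end{rem}

Section 2 fixes the notation and gives two constructions of product bases. Theorems \ref{thm:group} and \ref{thm:mub} are proved in Section 3. Section 4 contains the proof of Theorem \ref{thm:main}, followed by some examples.

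\section{\bf Preliminaries}

A \emph{ray} is a unit vector taken up to a phase, and $p_a$ denotes the orthogonal projection onto the ray $a$. Let $\B=\{a_i\otimes b_i\}_{i=1}^{mn}$ be a product basis of $\C^m\otimes\C^n$. Taking partial traces in $\sum_ip_{a_i}\otimes p_{b_i}=I_m\otimes I_n$ gives
\begin{equation}\label{eq:trace}
\sum_{i=1}^{mn}p_{a_i}=nI_m\quad\text{and}\quad\sum_{i=1}^{mn}p_{b_i}=mI_n.
\end{equation}

We now sort the vectors of $\B$ according to their first factors. Let $\R$ be the set of distinct rays among the $a_i$. For $a\in\R$, the vectors $b_i$ with $a_i=a$ are orthonormal, and we write $\Pi_a$ for the orthogonal projection onto their span. Then
\begin{equation}\label{eq:res}
\sum_{a\in\R}p_a\otimes\Pi_a=I_m\otimes I_n.
\end{equation}
Since $\langle a_i,a_j\rangle\langle b_i,b_j\rangle=0$ for $i\neq j$, we also have
\begin{equation}\label{eq:orth}
\Pi_a\Pi_{a'}=0\quad\text{whenever }a\neq a'\text{ and }a\not\perp a'.
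\end{equation}

The first construction starts from a list of bases of $\C^m$, which are allowed to share rays.

\begin{defi}\label{def:type}
Let $T=(T_1,\dots,T_n)$ be a list of orthonormal bases of $\C^m$, each viewed as a set of rays, and let $f_1,\dots,f_n$ be an orthonormal basis of $\C^n$. For $a\in\bigcup_kT_k$, put
$$J_a=\{k:a\in T_k\},\qquad E_a=\operatorname{span}\{f_k:k\in J_a\},$$
and choose an orthonormal basis $\{b_{a,l}\}_{l\in J_a}$ of $E_a$. The family
$$\Big\{a\otimes b_{a,l}:a\in\bigcup_kT_k,\ l\in J_a\Big\}$$
is called a \emph{basis of type $T$}.
\end{defi}

\begin{prop}\label{prop:type}
Every basis of type $T$ is an unwindable product basis.
\end{prop}
\begin{proof}
Start with the Cartesian basis $\{e_r\otimes f_k\}$. Each $\C^m\otimes f_k$ is a block, so $n$ winding moves produce the product basis $\{a\otimes f_k:1\leq k\leq n,\ a\in T_k\}$. In this basis the subspaces $a\otimes E_a$ are mutually orthogonal blocks. One further move in each of them replaces $\{f_k\}_{k\in J_a}$ by $\{b_{a,l}\}_{l\in J_a}$.
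\end{proof}

The second construction starts from a tiling. For subsets $A,B$ of a finite abelian group $G$, we write $G=A\oplus B$ if every element of $G$ is $\alpha+\beta$ for exactly one pair $(\alpha,\beta)\in A\times B$.

\begin{prop}\label{prop:tile}
Let $G=A\oplus B$. For a character $\chi$ of $G$, put
$$a_\chi=\frac{1}{\sqrt{\#A}}\big(\chi(\alpha)\big)_{\alpha\in A}\in\C^A,\qquad b_\chi=\frac{1}{\sqrt{\#B}}\big(\chi(\beta)\big)_{\beta\in B}\in\C^B.$$
Then $\{a_\chi\otimes b_\chi\}_{\chi}$ is a product basis of $\C^A\otimes\C^B$.
\end{prop}
\begin{proof}
The bijection $(\alpha,\beta)\mapsto\alpha+\beta$ identifies $\C^A\otimes\C^B$ with $\C^G$, and it takes $a_\chi\otimes b_\chi$ to $\chi/\sqrt{\#G}$. These vectors form an orthonormal basis of $\C^G$.
\end{proof}

Unwanted orthogonality relations will be removed by means of the following standard fact.

\begin{lem}\label{lem:generic}
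Let $h_1,\dots,h_q$ be real-analytic functions from a finite product of unitary groups to $\C$, none of them identically zero. Then there is a point at which no $h_i$ vanishes.
\end{lem}
\begin{proof}
The domain is a connected real-analytic manifold. Hence the zero set of each $h_i$ is closed and has empty interior.
\end{proof}

The last lemma is due to McNulty, Pammer and Weigert. We recall its short proof.

\begin{lem}\label{lem:MPW}\cite[Lemma 3]{MPW16}
Let $u\in\C^m$ and $v\in\C^n$ be unit vectors such that $|\langle u\otimes v,a_i\otimes b_i\rangle|^2=1/(mn)$ for all $i$. Then $|\langle u,a_i\rangle|^2=1/m$ for all $i$.
\end{lem}
\begin{proof}
Put $x_i=\sqrt m\,|\langle u,a_i\rangle|$ and $y_i=\sqrt n\,|\langle v,b_i\rangle|$. We have $x_iy_i=1$ by hypothesis, and $\sum_ix_i^2=\sum_iy_i^2=mn$ by \eqref{eq:trace}. Hence $\sum_i(x_i-y_i)^2=0$, and so $x_i=y_i=1$.
\end{proof}

\section{\bf Proof of Theorems \ref{thm:group} and \ref{thm:mub}}

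For a basis of type $T$, the factors $b_{a,l}$ and $b_{a',l'}$ are orthogonal when $J_a\cap J_{a'}=\emptyset$. We call the basis \emph{generic} if, for $a\neq a'$, they are orthogonal in no other case.

\begin{lem}\label{lem:gentype}
For every list $T$ there is a generic basis of type $T$.
\end{lem}
\begin{proof}
Write $b_{a,l}=U_af_l$ with $U_a$ in the unitary group of $E_a$. Suppose that $a\neq a'$ and $k\in J_a\cap J_{a'}$. For $l\in J_a$ and $l'\in J_{a'}$, the function $\langle U_af_l,U_{a'}f_{l'}\rangle$ is not identically zero, because both vectors can be made equal to $f_k$. Now apply Lemma \ref{lem:generic}.
\end{proof}

\begin{prop}\label{prop:colour}
Suppose that the second factors of a generic basis of type $T$ can be grouped into $m$ orthonormal bases of $\C^n$. Then the rays of $\bigcup_kT_k$ can be coloured with $m$ colours so that the rays in each $T_k$ have distinct colours.
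\end{prop}
\begin{proof}
Consider one of the $m$ groups, and let $\mathcal C$ be the set of rays $a$ such that some $b_{a,l}$ belongs to it. By genericity, the sets $J_a$ with $a\in\mathcal C$ are pairwise disjoint, so $\sum_{a\in\mathcal C}\#J_a\leq n$. The group has $n$ members, and therefore it contains $b_{a,l}$ for all $a\in\mathcal C$ and all $l\in J_a$. Thus each ray is attached to exactly one group, which we take as its colour. Two distinct rays of the same colour have disjoint sets $J_a$, so they lie in no common $T_k$.
\end{proof}

We apply this to the thirteen rays of Yu and Oh \cite{YO12}. With indices taken modulo $3$ and normalizing constants omitted, they are
$$z_k=e_k,\qquad y_k^{\pm}=e_{k+1}\pm e_{k+2}\quad(k=1,2,3),\qquad h=(1,\pm1,\pm1).$$
A ray $h=(h_1,h_2,h_3)$ is orthogonal to $y_k^{\varepsilon_k}$ exactly when $\varepsilon_k=-h_{k+1}h_{k+2}$. In this way the four rays $h$ correspond to the four sign triples with $\varepsilon_1\varepsilon_2\varepsilon_3=-1$. Hence the orthogonal pairs among the thirteen rays are the pairs inside the four bases
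\begin{equation}\label{eq:four}
\{z_1,z_2,z_3\},\qquad\{z_k,y_k^+,y_k^-\}\quad(k=1,2,3),
\end{equation}
together with twelve pairs of the form $\{h,y_k^{\varepsilon_k}\}$. The following fact is known (see \cite{MR16}).

\begin{lem}\label{lem:YO}
The thirteen rays cannot be coloured with three colours so that orthogonal rays have different colours.
\end{lem}
\begin{proof}
Suppose that they can, and let $z_k$ have colour $k$. For each $k$ there is a sign $\varepsilon_k$ such that $y_k^{\varepsilon_k}$ has colour $k+1$ and $y_k^{-\varepsilon_k}$ has colour $k+2$. So each of the triples $\{y_k^{\varepsilon_k}\}_{k=1}^3$ and $\{y_k^{-\varepsilon_k}\}_{k=1}^3$ carries all three colours. For one of them the product of the signs is $-1$. Some $h$ is orthogonal to all members of this triple, and no colour is left for it.
\end{proof}

For a product basis $\B$, let $\omega_1(\B)$ be the largest number of pairwise orthogonal first factors. Define $\omega_2(\B)$ in the same way for the second factors.

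\begin{prop}\label{prop:product}
Let $\B$ and $\B'$ be product bases of $\C^m\otimes\C^n$ and $\C^{m'}\otimes\C^{n'}$. Then there is a product basis $\B''$ of $\C^{mm'}\otimes\C^{nn'}$ such that $\omega_t(\B'')\leq\omega_t(\B)\,\omega_t(\B')$ for $t=1,2$.
\end{prop}
\begin{proof}
Write $\B=\{a_i\otimes b_i\}$ and $\B'=\{a'_j\otimes b'_j\}$. By Lemma \ref{lem:generic}, there are unitary operators $U_i$ on $\C^{m'}$ and $V_i$ on $\C^{n'}$ such that
$$\langle U_ia'_j,U_ka'_l\rangle\neq0\quad\text{and}\quad\langle V_ib'_j,V_kb'_l\rangle\neq0\qquad\text{for all }i\neq k\text{ and all }j,l.$$
Let $\B''$ consist of the $mnm'n'$ vectors $(a_i\otimes U_ia'_j)\otimes(b_i\otimes V_ib'_j)$. Two of them with different indices $i$ are orthogonal because $\B$ is orthonormal. Two with the same index $i$ are orthogonal because $\B'$ is orthonormal. So $\B''$ is a product basis.

The first factors $a_i\otimes U_ia'_j$ and $a_k\otimes U_ka'_l$ are orthogonal only if $a_i\perp a_k$, or $i=k$ and $a'_j\perp a'_l$. Hence a family of pairwise orthogonal first factors involves at most $\omega_1(\B)$ indices $i$, each with at most $\omega_1(\B')$ indices $j$. The second factors are treated in the same way.
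\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:group}]
(i) Complete each of the twelve pairs $\{h,y_k^{\varepsilon_k}\}$ to an orthonormal basis of $\C^3$. Together with \eqref{eq:four}, this gives sixteen bases, and every orthogonal pair among the thirteen rays lies in one of them. Repeat one basis to obtain a list of length $n$. Then add the rays $e_4,\dots,e_m$ to every member of the list, and call the resulting list of bases of $\C^m$ by the name $T$.

Take a generic basis of type $T$. If its second factors could be grouped, then Proposition \ref{prop:colour} would give a colouring with $m$ colours. The rays $e_4,\dots,e_m$ lie in every $T_k$, so they take $m-3$ colours that no other ray can have. The thirteen rays then have three colours between them, and orthogonal rays have different colours. This contradicts Lemma \ref{lem:YO}.

(ii) Cabello, Estebaranz and Garc\'ia-Alcaine \cite{CEG96} found nine orthonormal bases $T_1,\dots,T_9$ of $\C^4$ which involve eighteen rays, each lying in exactly two of the bases. Let $\B$ be a generic basis of $\C^4\otimes\C^9$ of this type. Every $J_a$ is a two-element subset of $\{1,\dots,9\}$, so at most four of these sets are pairwise disjoint. Hence $\omega_2(\B)\leq8$, and trivially $\omega_1(\B)\leq4$.

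Exchanging the two factors of $\B$ gives a product basis $\B'$ of $\C^9\otimes\C^4$ with $\omega_1(\B')\leq8$ and $\omega_2(\B')\leq4$. By Proposition \ref{prop:product}, the space $\C^{36}\otimes\C^{36}$ has a product basis with $\omega_1,\omega_2\leq32$. The case $d=36^k$ follows by $k-1$ further applications of that proposition.
\end{proof}

For Theorem \ref{thm:mub}, we replace the search for a local basis by a count of dimensions. This count is the usual argument \cite{WF89} for the bound $d+1$ on mutually unbiased bases of $\C^d$. The point is that it needs only a spanning set of local factors.

\begin{proof}[\bf Proof of Theorem \ref{thm:mub}]
Fix $j$ and put $d=d_j$. Regard each $\B_k$ as a bipartite product basis whose first factors lie in $\C^d$. Let $\R_k$ be the set of these factors, and let $W_k$ be the real span of $\{p_a:a\in\R_k\}$. We divide the proof into two steps.

\textbf{Step 1.} $r\leq d+1$.

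By \eqref{eq:trace}, we have $I_d\in W_k$, and $\R_k$ spans $\C^d$. Choose linearly independent vectors $c_1,\dots,c_d\in\R_k$. The projections $p_{c_1},\dots,p_{c_d}$ are then linearly independent, so $\dim W_k\geq d$. Thus the space $W_k^0$ of traceless elements of $W_k$ has dimension at least $d-1$. It is spanned by the matrices $p_a-I_d/d$ with $a\in\R_k$.

If $a\in\R_k$ and $a'\in\R_l$ with $k\neq l$, then Lemma \ref{lem:MPW} gives
$$\operatorname{tr}\big((p_a-I_d/d)(p_{a'}-I_d/d)\big)=|\langle a,a'\rangle|^2-\frac1d=0.$$
So $W_1^0,\dots,W_r^0$ are mutually orthogonal subspaces of the space of traceless Hermitian matrices, which has dimension $d^2-1$. Therefore $r(d-1)\leq d^2-1$, that is, $r\leq d+1$.

\textbf{Step 2.} The case $r=d+1$.

Now $\dim W_k=d$ for every $k$, so $p_{c_1},\dots,p_{c_d}$ is a basis of $W_k$. Write $I_d=\sum_lt_lp_{c_l}$ and apply both sides to $c_i$. Since the $c_l$ are linearly independent, we get $t_i=1$ for all $i$, and then $c_i\perp c_l$ for $i\neq l$. Hence $W_k$ consists of matrices that are diagonal in the orthonormal basis $\{c_l\}$. A diagonal projection of rank one is one of the $p_{c_l}$, so $\R_k=\{c_1,\dots,c_d\}$ as a set of rays. The bases $\R_1,\dots,\R_{d+1}$ are mutually unbiased by Lemma \ref{lem:MPW}.
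\end{proof}

\section{\bf Proof of Theorem \ref{thm:main}}

We first show that Definition \ref{def:type} produces all product bases when $m\leq3$. The proof refines the argument by which \cite[Lemma 4]{MPW16} finds an orthonormal basis among the first factors.

\begin{prop}\label{prop:three}
If $m\leq3$, then every product basis of $\C^m\otimes\C^n$ is of type $T$ for some list $T$.
\end{prop}
\begin{proof}
Let $\R$ and $\Pi_a$ be as in Section 2. We begin with two claims.

\noindent\emph{{\bf Claim 1.} If $a,a'\in\R$ are distinct and not orthogonal, then $\Pi_a\Pi_c\Pi_{a'}=0$ for all $c\in\R$.}

\begin{proof}[Proof of Claim 1]
By \eqref{eq:orth}, the product vanishes unless $c$ is orthogonal to both $a$ and $a'$. Since $m\leq3$, there is at most one such ray $c$. If it exists in $\R$, multiply \eqref{eq:res} by $I_m\otimes\Pi_a$ on the left and by $I_m\otimes\Pi_{a'}$ on the right. Only one term survives, and we obtain
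$$p_c\otimes\Pi_a\Pi_c\Pi_{a'}=I_m\otimes\Pi_a\Pi_{a'}=0.\qedhere$$
\end{proof}

\noindent\emph{{\bf Claim 2.} The projections $\Pi_a$, $a\in\R$, commute.}

\begin{proof}[Proof of Claim 2]
Let $a,c\in\R$. Compressing the first tensor factor in \eqref{eq:res} to the vector $a$ gives $\sum_{x\in\R}|\langle x,a\rangle|^2\Pi_x=I_n$. Hence
$$\sum_{x\in\R}|\langle x,a\rangle|^2\,\Pi_x\Pi_c\Pi_a=\Pi_c\Pi_a.$$
The terms with $x\perp a$ vanish, and so do the other terms with $x\neq a$, by Claim 1. Therefore $\Pi_c\Pi_a=\Pi_a\Pi_c\Pi_a$. The right side is self-adjoint, so $\Pi_c\Pi_a=\Pi_a\Pi_c$.
\end{proof}

By Claim 2, there is an orthonormal basis $f_1,\dots,f_n$ of $\C^n$ consisting of common eigenvectors of the $\Pi_a$. Put $T_k=\{a\in\R:\Pi_af_k=f_k\}$. Applying \eqref{eq:res} to the subspace $\C^m\otimes f_k$, we get $\sum_{a\in T_k}p_a=I_m$. So $T_k$ is an orthonormal basis of $\C^m$. Moreover, the range of $\Pi_a$ is spanned by the $f_k$ with $a\in T_k$, so it equals $E_a$. The second factors attached to $a$ form an orthonormal basis of this range. Hence the given basis is of type $(T_1,\dots,T_n)$.
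\end{proof}

We turn to the counterexample. Let $G=\Z_4^3$, with standard generators $e_1,e_2,e_3$ indexed modulo $3$. Put $A=\{0,1\}^3$ and
\begin{equation}\label{eq:B}
\begin{aligned}
B=\{&(0,0,0),\ (2,2,2),\ (1,2,0),\ (3,2,0),\\
&(0,1,2),\ (0,3,2),\ (2,0,1),\ (2,0,3)\}.
\end{aligned}
\end{equation}
The set $B$ arises from the subgroup $H=\{0,2\}^3$ by the method of shifting columns due to Szab\'o \cite{Sz85}. Namely, the three sets
$$C_j=\{2e_{j+1},\ 2e_j+2e_{j+1}\}\qquad(j=1,2,3)$$
are disjoint subsets of $H$, and $B$ is obtained by replacing each $C_j$ with $C_j+e_j$. Clearly $G=A\oplus H$, and $A+C_j$ is invariant under translation by $e_j$. Hence $G=A\oplus B$. By Proposition \ref{prop:tile}, the vectors
\begin{equation}\label{eq:S}
v_g=\frac18\big(\mathrm i^{\,g\cdot\alpha}\big)_{\alpha\in A}\otimes\big(\mathrm i^{\,g\cdot\beta}\big)_{\beta\in B},\qquad g\in G,
\end{equation}
where $\mathrm i=\sqrt{-1}$, form a product basis of $\C^8\otimes\C^8$. We denote it by $\s$.

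\begin{prop}\label{prop:rigid}
The only blocks of $\s$ are the lines $\C v_g$ and the whole space $\C^8\otimes\C^8$.
\end{prop}
\begin{proof}
Let $X\otimes Y$ be a block, spanned by $\{v_g:g\in K\}$ with $\emptyset\neq K\subset G$. Define
$$\varphi(z)=\frac{1}{\#K}\sum_{g\in K}\mathrm i^{\,g\cdot z},\qquad z\in G.$$
Then $\varphi(0)=1$ and $\varphi(-z)=\overline{\varphi(z)}$. Also, $|\varphi(z)|=1$ if and only if $g\cdot z$ is constant on $K$.

Let $P$ and $Q$ be the matrices of the orthogonal projections onto $X$ and $Y$. Comparing entries in $P\otimes Q=\sum_{g\in K}p_{v_g}$, we find
$$P(\alpha,\alpha')\,Q(\beta,\beta')=\frac{\#K}{64}\,\varphi(\alpha-\alpha'+\beta-\beta')\qquad(\alpha,\alpha'\in A,\ \beta,\beta'\in B).$$
Both $A$ and $B$ contain $0$, and
$$P(\alpha,\alpha')Q(\beta,\beta')\cdot P(0,0)Q(0,0)=P(\alpha,\alpha')Q(0,0)\cdot P(0,0)Q(\beta,\beta').$$
It follows that
\begin{equation}\label{eq:mult}
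\varphi(x+y)=\varphi(x)\varphi(y)\qquad\text{for all }x\in A-A\text{ and }y\in B-B.
\end{equation}
Here $A-A=\{0,\pm1\}^3$. From \eqref{eq:B} we read off that $B-B$ contains
\begin{equation}\label{eq:diff}
2e_j,\qquad e_j+2e_{j+1}\quad(j=1,2,3),\qquad(1,3,2)=(1,2,0)-(0,3,2).
\end{equation}
Using \eqref{eq:mult} twice, we obtain
\begin{equation}\label{eq:key}
\varphi(2e_{j+1})=\varphi(-e_j)\,\varphi(e_j+2e_{j+1})=|\varphi(e_j)|^2\,\varphi(2e_{j+1}).
\end{equation}
We distinguish two cases.

Case 1: $\varphi(2e_{j+1})\neq0$ for some $j$.

By \eqref{eq:key}, we have $|\varphi(e_j)|=1$, so the coordinate $g_j$ is constant on $K$. Then $\varphi(2e_j)\neq0$, and the same argument shows that $g_{j-1}$ is constant on $K$. One more repetition shows that $g_{j-2}$ is constant too. Hence $\#K=1$.

Case 2: $\varphi(2e_j)=0$ for all $j$.

We show that $\varphi(z)=0$ for every $z\neq0$, according to the number of coordinates of $z$ that equal $2$.

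If there is none, then $z\in A-A$ and $z_j=\pm1$ for some $j$. Then $z+2e_j\in A-A$, and \eqref{eq:mult} gives $\varphi(z)=\varphi(z+2e_j)\varphi(2e_j)=0$. Thus
\begin{equation}\label{eq:zero}
\varphi(x)=0\qquad\text{for all }x\in(A-A)\setminus\{0\}.
\end{equation}

If only $z_j$ equals $2$, then $z-2e_j\in A-A$, and $\varphi(z)=\varphi(z-2e_j)\varphi(2e_j)=0$.

If exactly two coordinates equal $2$, they are $z_j$ and $z_{j+1}$ for some $j$, and we put $y=e_j+2e_{j+1}$. If $z=(2,2,2)$, we put $y=(1,3,2)$. In both situations $y\in B-B$ by \eqref{eq:diff}, and $z-y$ is a nonzero element of $A-A$. So $\varphi(z)=\varphi(z-y)\varphi(y)=0$ by \eqref{eq:mult} and \eqref{eq:zero}.

Thus the Fourier transform of the indicator function of $K$ vanishes away from the origin. This forces $K=G$, and the proof is complete.
\end{proof}

Proposition \ref{prop:rigid} already shows that $\s$ is not unwindable. If $\s$ is completed to a basis of a larger space, however, new blocks appear which mix old and new vectors. To control the resulting moves, we use the following notion.

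\begin{defi}\label{def:dom}
A product basis $\B$ of $\C^m\otimes\C^n$ \emph{dominates} $\s$ if there are surjective linear maps $\Phi:\C^m\to\C^8$ and $\Psi:\C^n\to\C^8$ such that, for every $v\in\B$, the vector $(\Phi\otimes\Psi)v$ is a scalar multiple, possibly zero, of a vector of $\s$.
\end{defi}

\begin{prop}\label{prop:inv}
If $\B$ dominates $\s$, then so does every basis obtained from $\B$ by a winding move. No Cartesian basis dominates $\s$.
\end{prop}
\begin{proof}
Let $\Phi$ and $\Psi$ be as in Definition \ref{def:dom}, and let $X\otimes Y$ be a block of $\B$. Its image $\Phi(X)\otimes\Psi(Y)$ is spanned by a subset of $\s$, so it is zero or a block of $\s$. By Proposition \ref{prop:rigid},
\begin{equation}\label{eq:dich}
\Phi(X)\otimes\Psi(Y)\subset\C v_g\ \text{ for some }g,\qquad\text{or}\qquad\Phi(X)=\Psi(Y)=\C^8.
\end{equation}
Let $\B'$ be obtained from $\B$ by applying $U\otimes V$ in this block.

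Case 1: $\Phi(X)\otimes\Psi(Y)\subset\C v_g$.

The new vectors lie in $X\otimes Y$, so $\Phi\otimes\Psi$ maps them to multiples of $v_g$. The other vectors have not changed. Hence the same maps $\Phi$ and $\Psi$ show that $\B'$ dominates $\s$.

Case 2: $\Phi(X)=\Psi(Y)=\C^8$.

Let $\pi_X:\C^m\to X$ and $\pi_Y:\C^n\to Y$ be the orthogonal projections, and put
$$\Phi'=\Phi\,U^{-1}\pi_X,\qquad\Psi'=\Psi\,V^{-1}\pi_Y.$$
These maps are surjective. A vector of $\B'$ outside the block is orthogonal to $X\otimes Y$, so $\Phi'\otimes\Psi'$ maps it to zero. A vector of $\B'$ inside the block has the form $(U\otimes V)v$ with $v\in\B$, and $\Phi'\otimes\Psi'$ maps it to $(\Phi\otimes\Psi)v$. Hence $\B'$ dominates $\s$.

Finally, suppose that a Cartesian basis $\{u_r\otimes w_s\}$ dominates $\s$, and choose $r$ with $\Phi u_r\neq0$. The block $u_r\otimes\C^n$ is mapped onto $\Phi u_r\otimes\C^8$, which has dimension $8$. This contradicts \eqref{eq:dich}.
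\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
(i) By symmetry we may assume that $m\leq3$. The assertion then follows from Propositions \ref{prop:three} and \ref{prop:type}.

(ii) Identify $\C^8$ with the span of the first eight coordinate vectors, both in $\C^m$ and in $\C^n$. Then
$$\B=\s\cup\{e_r\otimes e_s:r>8\text{ or }s>8\}$$
is a product basis of $\C^m\otimes\C^n$. Taking $\Phi$ and $\Psi$ to be the coordinate projections, we see that $\B$ dominates $\s$. By Proposition \ref{prop:inv}, every basis reached from $\B$ by finitely many winding moves dominates $\s$, and so it is not Cartesian.
\end{proof}

We close with three examples that illustrate the theorems.

\begin{exam}
Auxiliary systems do not help to unwind $\s$. Write $v_g=a_g\otimes b_g$, and let $\{c_j\otimes c'_j\}$ be any product basis of $\C^p\otimes\C^q$. Then the product basis $\{(a_g\otimes c_j)\otimes(b_g\otimes c'_j)\}$ of $\C^{8p}\otimes\C^{8q}$ is not unwindable.
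\end{exam}
\begin{proof}
The maps $\Phi(x\otimes y)=\langle y,c_1\rangle x$ and $\Psi(x\otimes y)=\langle y,c'_1\rangle x$ show that this basis dominates $\s$. Here the inner product is linear in its first argument. Apply Proposition \ref{prop:inv}.
\end{proof}

\begin{exam}
Let $G=A\oplus B$. The first factors of the basis in Proposition \ref{prop:tile} contain an orthonormal basis of $\C^A$ if and only if $A$ is a spectral set. Consequently, the non-spectral tile in a finite abelian group constructed by Kolountzakis and Matolcsi \cite{KM06} gives another counterexample to the grouping conjecture.
\end{exam}
\begin{proof}
By definition, $A$ is spectral if the restrictions to $A$ of some characters form an orthogonal basis of $\C^A$. After normalization, these restrictions are exactly the vectors $a_\chi$.
\end{proof}

\begin{exam}\label{ex:mub}
If $d_1,\dots,d_N$ are prime powers, then the maximal number of mutually unbiased product bases of $\C^{d_1}\otimes\cdots\otimes\C^{d_N}$ is exactly $1+\min_jd_j$. For instance, it is five for $\C^4\otimes\C^5$ and six for $\C^5\otimes\C^7$.
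\end{exam}
\begin{proof}
The upper bound is Theorem \ref{thm:mub}. Each $\C^{d_j}$ has $d_j+1$ mutually unbiased bases \cite{WF89}. For $k=1,\dots,1+\min_jd_j$, take the tensor product of the $k$-th bases of all the factors. The resulting Cartesian bases are mutually unbiased.
\end{proof}

\end{document}
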